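\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rv}{{\bf r}}
\newcommand{\pv}{{\bf p}}
\newcommand{\kv}{{\bf k}}
\newcommand{\av}{{\bf a}}
\newcommand{\yv}{{\bf y}}
\newcommand{\wv}{{\bf w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\title{Phase sensitivity of light scattered from two Bose condensates\\
at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectrum of off-resonant light scattered from an interacting
Bose gas with two ground states and a common excited state. For an ideal gas
this spectrum is known to depend on the phase difference of the two
condensates. We prove that the effect persists in the thermodynamic limit for
smooth, finite range, superstable interactions of any strength, at every
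positive temperature at which two overlapping condensates exist. It occurs in
every nonforward direction and for every detected polarization. The two
interference terms of the ideal gas are replaced by exact sum rules, whose
amplitude is the local coherence between the ground states. We show that the
uncondensed atoms can never cancel this coherence, however small the
condensate fraction. The breaking of the relative gauge symmetry is thus
derived rather than assumed. As a special case, condensation implies
ferromagnetism for spin-1/2 bosons with spin independent interactions.
\end{abstract}
\maketitle

Overlapping Bose condensates in two internal states were produced soon after
the first observations of Bose-Einstein condensation (BEC) in atomic vapors
\cite{MYA97}, and their relative phase was then measured by interferometry
\cite{HAL98}. The relative phase of two separated condensates has also been
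read out by light scattering \cite{SAB05}. More recent experiments have
observed the Bose enhancement of light scattering \cite{LU23}, as well as its
suppression in interacting gases \cite{WAN26}. It is therefore natural to ask
which optical signatures of BEC survive strong interactions.

BEC is known to imply a broken gauge symmetry, in the sense that an
infinitesimal source gives the atomic field a nonzero expectation value
\cite{LSY05}. Light, however, couples to the product
$\psi_b^\dagger(\rv)\psi_c(\rv)$ of two fields at the same point. In an ideal
gas only the condensates contribute to its expectation value. In an
interacting gas the uncondensed atoms contribute as well. The Schwarz
inequality bounds their contribution only by their density, which exceeds
that of the condensates near a continuous transition or at strong depletion.

For spin independent forces, the question is whether BEC forces
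ferromagnetism. The ground state is then fully polarized
\cite{SUT93,EIS02,YAN03}. At positive temperatures Eisenberg and Lieb
\cite{EIS02} proved that the magnetization exceeds that of a paramagnet, but
this bound vanishes with the applied field. The ordering of the two
transitions has been studied in mean field approximations
\cite{GU03,ASH05,RAD14}. S\"ut\H{o} \cite{SUT21} has treated the related
connection between off-diagonal order and infinite permutation cycles, for
spinless atoms with potentials of positive type.

Optical tests of the relative phase were proposed by Javanainen \cite{JAV96}
and by Imamo\u{g}lu and Kennedy \cite{IMA97}. Ruostekoski and Walls
\cite{RUO97} calculated the spectrum for a homogeneous ideal gas, assuming a
broken symmetry and slow Raman oscillations. They found that both recoil peaks
can oscillate with the phase difference. Two-mode simulations later showed how
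photon detection creates a phase from number states \cite{RUO97b}. Carusotto
\cite{CAR06} expressed polarization resolved scattering in terms of density
and spin structure factors. For interacting condensates such structure factors
have been evaluated in the Bogoliubov approximation \cite{GRA96,ABA13}, which
requires the depletion to be small.

In this paper we prove that the phase dependence found in Ref.~\cite{RUO97}
follows from the presence of two overlapping condensates alone. We make no
expansion in the interaction or in the depletion. We first derive sum rules
that relate the spectrum to the local coherence, and then prove that this
coherence is macroscopic.

We consider $N$ bosons with the ground states $b$ and $c$ in a periodic cube
of side $L$, at a fixed density $n=N/L^3$ and inverse temperature
$\beta<\infty$. We set $\hbar$ and the atomic mass equal to one. With Pauli
matrices acting on the two states, the Hamiltonian is
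\begin{equation}
H=\sum_j\left(\tfrac12\pv_j^2+\zeta\sigma_j^z\right)+V,\qquad
V=\sum_{i<j}v_{\alpha_i\alpha_j}(\rv_i-\rv_j),
\label{eq:H}
\end{equation}
where $\alpha_j\in\{b,c\}$ and $\zeta$ controls the populations. The
potentials $v_{bb}$, $v_{cc}$, and $v_{bc}=v_{cb}$ may all be different. They
are real, even, twice continuously differentiable, and of finite range $r_0$.
We also assume superstability,
\begin{equation}
V\ge c_1\sum_\Delta N_\Delta^2-c_2N,\qquad c_1>0,
\label{eq:super}
\end{equation}
where $N_\Delta$ are the atom numbers in cubic cells of a fixed order of size.
This holds, for example, for all nonnegative potentials with
$v_{bb}(0),v_{cc}(0)>0$. Attractive parts are allowed as long as
Eq.~(\ref{eq:super}) holds. We write
$\bar v(\rv)=\max_{\alpha\alpha'}|v_{\alpha\alpha'}(\rv)|$.

The local coherence is measured by
\begin{equation}
M=\sum_j\sigma_j^x=\int d^3r\,
\bigl(\psi_b^\dagger\psi_c+\psi_c^\dagger\psi_b\bigr).
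\end{equation}
In the Gibbs state of $H$ its expectation value is zero by symmetry. We select
a phase in the usual way, by taking the Gibbs state $\la\cdots\ra_h$ of
$H_h=H-hM$ and letting $h\downarrow0$ after $L\to\infty$. Whether any trace of
the phase survives this limit is the point to be decided. We take
$0\le h\le1$, and $C$ denotes constants independent of $L$ and $h$.

Two simple estimates will be used repeatedly. Consider the Gibbs state of
$H_0+V$, where $H_0$ is the kinetic energy $E_{\rm kin}$ plus any bounded,
translation invariant one-body term. The Bogoliubov inequality bounds
$\la V\ra$ by its value in the Gibbs state of $H_0$. The latter state is a
mixture of plane wave number states, so the direct and exchange terms give
$\la V\ra\le Nn\int\bar v$. By Eq.~(\ref{eq:super}),
$\la\sum_\Delta N_\Delta^2\ra\le CN$. Since
$2N_\Delta N_{\Delta'}\le N_\Delta^2+N_{\Delta'}^2$, it follows that
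\begin{equation}
\Bigl\la\sum_{i\ne j}\theta\bigl(r-|\rv_i-\rv_j+\yv|\bigr)\Bigr\ra\le C_rN
\label{eq:pairs}
\end{equation}
for each fixed $r$. The constant is independent of $\yv$ and of the one-body
term. Second, if $F[\,\cdot\,]$ denotes the free energy of a Hamiltonian, then
\begin{equation}
\tfrac12\la E_{\rm kin}\ra_h\le F[H_h]-F[H_h-\tfrac12E_{\rm kin}]\le CN .
\label{eq:kin}
\end{equation}
The last step compares both terms with ideal gases, using the preceding bound
on $V$ for the first and $V\ge-c_2N$ for the second.

For the light we adopt the model of Ref.~\cite{RUO97}. Two copropagating, far
detuned beams couple $b$ and $c$ to one excited state. They are at two-photon
resonance with the condensates, and their wave vector difference is neglected.
Scattering is treated in the first Born approximation, and the Raman
oscillations are for the moment taken to be slow. The detected amplitude is
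then proportional to
\begin{equation}
A=\sum_je^{-i\kv\cdot\rv_j}O_j,\qquad O=|e\ra\la B| .
\label{eq:A}
\end{equation}
Here $\kv$ is the change of the photon wave vector. It is a reciprocal lattice
vector with a nonzero limit as $L\to\infty$, and $\epsilon_k=k^2/2$ is the
recoil frequency. The components $(B_b,B_c)$ of the unit vector $|B\ra$ are
proportional to the two Rabi frequencies, which we take real and nonzero. The
components $(e_b,e_c)$ of the unit vector $|e\ra$ are proportional to the
projections of the two dipole matrix elements on the detected polarization.
We put $z_B=B_bB_c$ and $z_e=e_b^*e_c$.

Giving the condensates the phase difference $\varphi$ is equivalent to
multiplying both $B_c$ and $e_c$ by $e^{i\varphi}$. Apart from a geometrical
factor, the spectrum is
\begin{equation}
{\cal S}_A(\omega;\varphi)=\sum_{\mu\mu'}\varrho_\mu\,
|\la\mu'|A|\mu\ra|^2\,\delta(\omega-E_{\mu'}+E_\mu),
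\label{eq:S}
\end{equation}
where $E_\mu$ and $\varrho_\mu$ are the energies and Boltzmann weights of
$H_h$. The frequency $\omega$ is the energy given to the gas, so its sign is
opposite to that in Ref.~\cite{RUO97}. We are interested in the interference
signal
\begin{equation}
\Delta{\cal S}(\omega)={\cal S}_A(\omega;\varphi)
-{\cal S}_A(\omega;\varphi+\pi).
\end{equation}

From $\varrho_{\mu'}=e^{-\beta\omega}\varrho_\mu$ we have the standard
identities
\begin{subequations}
\begin{align}
\int d\omega\,(1-e^{-\beta\omega})\,{\cal S}_A
&=\la[A^\dagger,A]\ra_h,\label{eq:m0}\\
\int d\omega\,\omega(1-e^{-\beta\omega})\,{\cal S}_A
&=\la[A^\dagger,[H_h,A]]\ra_h\equiv\|A\|_h^2 .\label{eq:m1}
\end{align}
\end{subequations}
The weight in Eq.~(\ref{eq:m1}) is nonnegative, so $\|\cdot\|_h$ is a
seminorm. The commutator in Eq.~(\ref{eq:m0}) is
$\sum_j(|B\ra\la B|-|e\ra\la e|)_j$. Because $H_h$ is real,
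$\la\sum_j\sigma_j^y\ra_h=0$. The phase dependent part of Eq.~(\ref{eq:m0}) is
therefore $\la M\ra_h\re[(z_B-z_e)e^{i\varphi}]$.

In Eq.~(\ref{eq:m1}) the kinetic energy contributes
\begin{equation}
\sum_j\bigl\la\epsilon_k\,(|B\ra\la B|+|e\ra\la e|)_j
-\kv\cdot\pv_j\,[O^\dagger,O]_j\bigr\ra_h ,
\label{eq:kincomm}
\end{equation}
and the last term vanishes by inversion symmetry. The term $-hM$ contributes
${\cal O}(hN)$. For the remainder $H'=V+\zeta\sum_j\sigma_j^z$ we split
$A=A_0+A_1$ according to the diagonal and off-diagonal parts $O_0$ and $O_1$
of $O$. Under $\varphi\to\varphi+\pi$ only $A_1$ changes sign, so only the
cross terms enter $\Delta{\cal S}$. Since $A_0$ commutes with $H'$, one cross
term is zero and the other is $\la[H',[A_0^\dagger,A_1]]\ra_h$. The operator
$[A_0^\dagger,A_1]=\sum_j[O_0^\dagger,O_1]_j$ commutes with $E_{\rm kin}$.
We may thus replace $H'$ by $H_h+hM$, and stationarity shows that this term is
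also ${\cal O}(hN)$.

Combining the two identities, we obtain
\begin{subequations}
\label{eq:sum}
\begin{align}
\int d\omega\,(\omega+\epsilon_k)(1-e^{-\beta\omega})\,\Delta{\cal S}(\omega)
&=4\epsilon_k\la M\ra_h\,z_B\cos\varphi+{\cal O}(hN),\label{eq:suma}\\
\int d\omega\,(\omega-\epsilon_k)(1-e^{-\beta\omega})\,\Delta{\cal S}(\omega)
&=4\epsilon_k\la M\ra_h\,\re(z_ee^{i\varphi})+{\cal O}(hN).\label{eq:sumb}
\end{align}
\end{subequations}
For the ideal gas, $\la M\ra=2\sqrt{N_{0b}N_{0c}}$ in terms of the condensate
numbers, and $\Delta{\cal S}$ is concentrated at $\omega=\pm\epsilon_k$.
Equation (\ref{eq:suma}) then gives the interference term of
Ref.~\cite{RUO97} for scattering out of the condensates. Equation
(\ref{eq:sumb}) gives the term for scattering into them, which depends on the
position of the detector. Interactions may shift, split, and broaden the
peaks, but they enter these two moments only through $\la M\ra_h$.

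We must also make sure that the signal does not escape to infinite frequency
as $L\to\infty$. For this we use the third moment \cite{PUF65}. We have
$[H_h,A_0]=J-h[M,A_0]$, where
$J=\sum_je^{-i\kv\cdot\rv_j}(\epsilon_k-\kv\cdot\pv_j)O_{0j}$.
The operators $A_1$ and $[M,A_0]$ have the form (\ref{eq:A}) with bounded
matrices in place of $O$. Their kinetic terms are evaluated as in
Eq.~(\ref{eq:kincomm}), and their interaction terms are bounded by
Eq.~(\ref{eq:pairs}). The operator $J$ is diagonal in the internal states.
Its double commutator consists of one-body terms at most quadratic in $\pv$,
and of pair functions containing the first two derivatives of the potentials.
By Eqs.~(\ref{eq:pairs}) and (\ref{eq:kin}), all three squared seminorms are
at most $CN$. The Schwarz inequality now yields
\begin{equation}
\int_{|\omega|>W}d\omega\,\omega(1-e^{-\beta\omega})|\Delta{\cal S}|
\le\frac4W\,\|[H_h,A_0]\|_h\,\|A_1\|_h\le\frac{CN}{W}.
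\end{equation}
Let $W\ge\epsilon_k$. The weight in Eq.~(\ref{eq:suma}) has modulus at most
$2\omega(1-e^{-\beta\omega})$ for $|\omega|>W$, and at most $2We^{\beta W}$
for $|\omega|\le W$. Hence
\begin{equation}
\int_{-W}^{W}d\omega\,|\Delta{\cal S}(\omega)|\ge
\frac{4\epsilon_k\la M\ra_h|z_B\cos\varphi|-CN(h+1/W)}{2We^{\beta W}} .
\label{eq:window}
\end{equation}
The main term in Eq.~(\ref{eq:suma}) does not involve $|e\ra$. The same bound
therefore holds for a detector that averages over polarizations.

We now specify what is meant by two overlapping condensates. Let $Q$ be a cube
of side $\ell$. Let $N_{bQ}$ and $N_{cQ}$ be the numbers of $b$ and $c$ atoms
in the single orbital $u_Q$ that is constant in $Q$ and zero outside. Our
hypothesis is that, in the symmetric Gibbs state of $H$,
\begin{equation}
q=\limsup_{\ell\to\infty}\,\liminf_{L\to\infty}\,
\frac{\la\min(N_{bQ},N_{cQ})\ra}{n\ell^3}>0 .
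\label{eq:q}
\end{equation}
This says that both components occupy the same orbital macroscopically. It
involves occupation numbers only and makes no reference to a phase. Some
overlap condition is needed, since immiscible condensates have no local
coherence in the bulk.

Let $\nu_L$ be the momentum distribution of one atom in this state. We take
$L\to\infty$ along a sequence on which $\nu_L$ converges weakly to a
probability measure $\nu$. By Eq.~(\ref{eq:kin}), every sequence has such a
subsequence. We fix a smooth, even, nonnegative function $\chi$ of unit
integral supported in the unit ball, and put
$\chi_R(\rv)=R^{-3}\chi(\rv/R)$. In terms of its Fourier transform we define
\begin{equation}
\eta(R)^2=\int_{\pv\ne0}\hat\chi(R\pv)^4\,\nu(d\pv).
\end{equation}
This measures the fraction of uncondensed atoms with momenta below about
$1/R$. It tends to zero as $R\to\infty$ by dominated convergence. We can
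therefore fix a finite $R$ such that $f=q-\eta(R)>0$.

Our main result is the following. {\it If Eq.~(\ref{eq:q}) holds, then for
every $h>0$}
\begin{equation}
\liminf_{L\to\infty}\frac{\la M\ra_h}{N}\ge m_0\equiv
\frac f2\exp\left[-\frac{4(D+1)}{f^2}\right]>0,\qquad
D=\frac{4R^2}{\beta}+\frac{\beta U}{2},
\label{eq:main}
\end{equation}
{\it where $U=2C_{r_0}\max\bar v$. Consequently, for every $\kv\ne0$, every
detected polarization, and $\cos\varphi\ne0$, there is a finite $W$ such that}
\begin{equation}
\liminf_{h\downarrow0}\,\liminf_{L\to\infty}\,\frac1N\int_{-W}^{W}d\omega\,
\bigl|{\cal S}_A(\omega;\varphi)-{\cal S}_A(\omega;\varphi+\pi)\bigr|>0 .
\label{eq:mainS}
\end{equation}
Since $m_0$ does not depend on $h$, Eq.~(\ref{eq:mainS}) follows from
Eqs.~(\ref{eq:window}) and (\ref{eq:main}) by taking $W$ large.

To prove Eq.~(\ref{eq:main}) we introduce a smeared coherence. Let $K$ denote
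convolution with $\chi_R$, and define
\begin{equation}
M_R=\sum_j(K^2\sigma^x)_j,\qquad F(h,g)=F[H-hM-gM_R].
\end{equation}
The operator $M_R$ changes the internal state of an atom and displaces it by
at most $2R$. The proof has three steps. We show that the smeared coherence is
large within each cube, that an arbitrarily weak field $g$ aligns the cubes,
and that the smearing can be removed at a finite cost.

In the first step we work in the Gibbs state $\rho$ of $H$. Let $P$ project on
$u_Q$, and let $t=K1_QK$, where $1_Q$ is the indicator function of $Q$. We put
\begin{equation}
G_Q=\sum_j(P\sigma^x)_j,\qquad X_Q=\sum_j(t\sigma^x)_j,\qquad
Y_Q={\rm sgn}\,G_Q,
\end{equation}
with ${\rm sgn}\,0=1$. The operator $G_Q$ commutes with $N_{bQ}+N_{cQ}$ and is
bounded by it in modulus. Its square equals $2N_{bQ}N_{cQ}+N_{bQ}+N_{cQ}$ plus
terms that change the total number of $b$ atoms. Those terms drop out of
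expectation values in $\rho$. Reading $0/0$ as zero, we find
\begin{equation}
\la Y_QG_Q\ra=\la|G_Q|\ra\ge
\Bigl\la\frac{G_Q^2}{N_{bQ}+N_{cQ}}\Bigr\ra
\ge\la\min(N_{bQ},N_{cQ})\ra .
\label{eq:G}
\end{equation}

The operator $t-P$ acts within the concentric cube $Q^+$ of side $\ell+2R$.
The unitary operator $Y_Q$ commutes with the number of atoms in $Q^+$. In
terms of Hilbert-Schmidt norms, the Schwarz inequality and translational
invariance give
\begin{align}
|\la Y_Q(X_Q-G_Q)\ra|
&\le\sum_j\|1_{Q^+}(\rv_j)Y_Q\rho^{1/2}\|_2\,\|(t-P)_j\rho^{1/2}\|_2
\nonumber\\
&\le\bigl[n(\ell+2R)^3\bigr]^{1/2}
\Bigl[n\ell^3\int\gamma_\ell(\pv)\,\nu_L(d\pv)\Bigr]^{1/2},
\label{eq:XG}
\end{align}
where $\gamma_\ell(\pv)=\ell^{-3}\|(t-P)e^{i\pv\cdot\rv}\|^2$. This function is
continuous, independent of $L$ for large $L$, and bounded by $(1+2R/\ell)^3$.
Outside a boundary layer of thickness $2R$ we have
$te^{i\pv\cdot\rv}=\hat\chi(R\pv)^2\,1_Qe^{i\pv\cdot\rv}$. The function
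$Pe^{i\pv\cdot\rv}$ is $1_Q$ times the average of the plane wave over $Q$.
As $\ell\to\infty$, $\gamma_\ell(\pv)$ thus tends to $\hat\chi(R\pv)^4$ for
$\pv\ne0$ and to zero for $\pv=0$. Equations (\ref{eq:G}) and (\ref{eq:XG})
then imply
\begin{equation}
\limsup_{\ell\to\infty}\,\liminf_{L\to\infty}\,
\frac{\re\la Y_QX_Q\ra}{n\ell^3}\ge q-\eta(R)=f .
\label{eq:step1}
\end{equation}

The second step is in the spirit of the theorems that derive a spontaneous
magnetization from long range order \cite{GRI66}. Here order is known only
within each cube. We place ${\cal N}=\lfloor L/\ell\rfloor^3$ disjoint cubes
in the sample. For a pattern of signs $s_Q=\pm1$ we put $X_s=\sum_Qs_QX_Q$.
In the basis of positions and internal states the kernel of $e^{-\tau H}$ is
nonnegative, also after symmetrization. The kernel of $X_s$ is bounded in
modulus by that of $M_R$. Comparing the Dyson series of the partition
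functions term by term, we have for $g>0$
\begin{equation}
F(0,g)\le F[H-gX_s]\qquad\hbox{for every }s .
\label{eq:dia}
\end{equation}

The operators $Y_Q$ commute, because the orbitals $u_Q$ are orthogonal. Let
$\Pi_s$ be their joint eigenprojections. For $\pi_s=\Tr\rho\Pi_s>0$ we define
the state $\rho_s=\rho^{1/2}\Pi_s\rho^{1/2}/\pi_s$. Since
$\rho_s\le\rho/\pi_s$ and the logarithm is operator monotone, the relative
entropy of $\rho_s$ with respect to $\rho$ is at most $-\ln\pi_s$. We use
$\rho_s$ as a trial state on the right side of Eq.~(\ref{eq:dia}) and average
with the weights $\pi_s$. This gives
\begin{equation}
F(0,g)-F(0,0)\le\frac{{\cal N}\ln2}{\beta}
-g\sum_Q\Tr\bigl(\rho^{1/2}Y_Q\rho^{1/2}X_Q\bigr).
\label{eq:trial}
\end{equation}

Each trace differs from $\re\la Y_QX_Q\ra$ by at most
$\|[\rho^{1/2},X_Q]\|_2$. Applying
$(\sqrt x-\sqrt y)^2\le\frac14(x-y)\ln(x/y)$ to the Boltzmann weights, we get
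\begin{equation}
\sum_Q\|[\rho^{1/2},X_Q]\|_2^2\le\frac\beta4\sum_Q\la[X_Q,[H,X_Q]]\ra
=\frac\beta4\,2^{-{\cal N}}\sum_s\la[X_s,[H,X_s]]\ra .
\label{eq:skew}
\end{equation}
Now $X_s=\sum_jx_j$ with $x=K(\sum_Qs_Q1_Q)K\sigma^x$. The operator $x$ has
norm at most one and moves an atom by at most $2R$. Moreover,
$\|\pv^2x\|\le\int|\nabla^2\chi_R|$. The one-body part of the double
commutator is therefore at most $CN$. Each pair term
$[x_i+x_j,[v_{ij},x_i+x_j]]$ has norm at most $16\max\bar v$ and is supported
where $|\rv_i-\rv_j|\le r_0+4R$. By Eq.~(\ref{eq:pairs}), the right side of
Eq.~(\ref{eq:skew}) is at most $CN$, with $C$ independent of $\ell$.

Replacing the traces in Eq.~(\ref{eq:trial}) by $\re\la Y_QX_Q\ra$ thus
changes their sum by at most $(CN{\cal N})^{1/2}$, which is
${\cal O}(N\ell^{-3/2})$. We divide by $N$, let $L\to\infty$ and then
$\ell\to\infty$, and use Eq.~(\ref{eq:step1}). Let $\la\cdots\ra^{(g)}$ denote
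the Gibbs state of $H-gM_R$. By the concavity of the free energy,
\begin{equation}
\liminf_{L\to\infty}\frac{\la M_R\ra^{(g)}}{N}\ge
\liminf_{L\to\infty}\frac{F(0,0)-F(0,g)}{gN}\ge f
\qquad\hbox{for every }g>0 .
\label{eq:step2}
\end{equation}

In the third step we pass from $M_R$ to $M$. Let $\Psi(Z,Z')\ge0$ be the
kernel of the square root of the density matrix of this Gibbs state, where $Z$
and $Z'$ list the positions and internal states of all atoms. We write it as
$\Psi(\rv,\alpha,\xi)$. Here $(\rv,\alpha)$ are the coordinates of the first
atom in $Z$, and $\xi$ stands for all other variables, including $Z'$. With
sums over internal states included in the integrals, $\int\Psi^2=1$. We define
\begin{equation}
\Gamma(\av)=\int\Psi(\rv,\alpha,\xi)\,\Psi(\rv-\av,\bar\alpha,\xi),
\label{eq:Gamma}
\end{equation}
where $\bar\alpha$ is the state other than $\alpha$. Then
$\la M\ra^{(g)}/N=\Gamma(0)$, while $\la M_R\ra^{(g)}/N$ is the average of
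$\Gamma(\av)$ with the probability density $\chi_R*\chi_R$. Hence
$\Gamma(\av)\ge\la M_R\ra^{(g)}/N$ for some $\av$ with $|\av|\le2R$.

We claim that displacing one atom by this $\av$ has a bounded cost in relative
entropy:
\begin{equation}
\int\Psi^2\,I\le D,\qquad
I=\ln\frac{\Psi(\rv,\alpha,\xi)}{\Psi(\rv-\av,\alpha,\xi)} .
\label{eq:entropy}
\end{equation}
We show this by deforming a single path, a device familiar from proofs of
Harnack inequalities for diffusions \cite{ATW06}. By the Feynman-Kac formula
\cite{GIN71}, $\Psi(Z,Z')$ is a positive integral over paths of duration
$\tau=\beta/2$ from $Z$ to the permutations of $Z'$. Each atom performs a
Brownian motion. At the rate $g$ it also changes its internal state and jumps
by a vector distributed as $\chi_R*\chi_R$. The paths carry the weight
$\exp(-\int_0^\tau H'\,d\tau')$.

We replace the path of the first atom by $\rv_1(\tau')-(1-\tau'/\tau)\av$.
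This moves its starting point to $\rv-\av$. It leaves all jumps, internal
states, and end points unchanged. If $\wv$ is the Brownian part of the total
displacement of this atom, the Cameron-Martin formula gives
\begin{equation}
e^{-I}={\mathbb E}\left[\,\exp\left(-\frac{\av\cdot\wv}{\tau}
-\frac{a^2}{2\tau}-\int_0^\tau\delta V\,d\tau'\right)\biggm|Z,Z'\right].
\label{eq:CM}
\end{equation}
Here $\delta V$ is the change of the interaction energy, and the average is
over the original interacting paths. We apply Jensen's inequality and then
average over $Z,Z'$ with the weight $\Psi^2$:
\begin{equation}
\int\Psi^2\,I\le\frac{\av\cdot{\mathbb E}\wv}{\tau}+\frac{a^2}{2\tau}
+\int_0^\tau{\mathbb E}\,\delta V\,d\tau' .
\label{eq:jensen}
\end{equation}
One factor $\Psi$ cancels the normalization of the conditional average. The
other supplies the remaining half of the imaginary time interval. The average
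in Eq.~(\ref{eq:jensen}) is therefore over the equilibrium path measure. This
measure is inversion symmetric, so ${\mathbb E}\wv=0$. At each time its
configurations have the equilibrium distribution, which is symmetric in the
atoms. By Eq.~(\ref{eq:pairs}),
\begin{equation}
{\mathbb E}\,\delta V\le\frac2N\sup_{\yv}
\Bigl\la\sum_{i\ne j}\bar v(\rv_i-\rv_j+\yv)\Bigr\ra^{(g)}\le U .
\end{equation}
With $a\le2R$ this proves Eq.~(\ref{eq:entropy}), uniformly in $L$ and $g$.

The negative part of $I$ is at most $e^{-2I}$, and $\int\Psi^2e^{-2I}\le1$.
The positive part of $I$ thus has mean at most $D+1$, and the region
$I>\lambda$ has probability at most $(D+1)/\lambda$. In this region we bound
the integral (\ref{eq:Gamma}) by the Schwarz inequality. Outside it we use
$\Psi(\rv,\alpha,\xi)\le e^\lambda\Psi(\rv-\av,\alpha,\xi)$. For every
$\lambda>0$ we obtain
\begin{equation}
\Gamma(\av)\le e^\lambda\,\Gamma(0)+\sqrt{(D+1)/\lambda}\, .
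\label{eq:harnack}
\end{equation}
With $\lambda=4(D+1)/f^2$, Eqs.~(\ref{eq:step2}) and (\ref{eq:harnack}) give
$\liminf_L\la M\ra^{(g)}/N\ge m_0$ for every $g>0$.

It remains to remove the auxiliary field. By concavity and $\|M_R\|\le N$,
\begin{align}
h\la M\ra_h&\ge F(0,0)-F(h,0)\nonumber\\
&\ge F(0,g)-F(h,g)-2gN\ge h\la M\ra^{(g)}-2gN .
\end{align}
Dividing by $hN$, and letting $L\to\infty$ and then $g\downarrow0$, we arrive
at Eq.~(\ref{eq:main}). This completes the proof.

The result takes an especially simple form when the three potentials are equal
and $\zeta=0$. The Gibbs state of $H$ is then invariant under all spin
rotations. At a given total occupation $j$ of the orbital $u_Q$, the spin
states form one irreducible multiplet. Hence $N_{bQ}$ is uniformly distributed
on $0,\ldots,j$, and the mean of $\min(N_{bQ},N_{cQ})$ is
$\lfloor j^2/4\rfloor/(j+1)\ge(j-1)/4$. Translational invariance gives
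$\la j\ra\ge n\ell^3\nu_L(\{0\})$. If $f_0=\liminf_L\nu_L(\{0\})$ is the
ordinary condensate fraction, we conclude that
\begin{equation}
q\ge f_0/4 .
\end{equation}
Thus {\it the gas has a spontaneous magnetization at every positive
temperature at which it is Bose condensed}. In particular, the Curie
temperature cannot lie below the condensation temperature. For this class of
potentials and in the condensed phase, Eq.~(\ref{eq:main}) replaces the
paramagnetic bound of Ref.~\cite{EIS02} by one that survives as
$h\downarrow0$.

In this case the Raman oscillations need not be slow. To first order in the
inverse detuning, the beams add $-\Lambda\sum_j(|B\ra\la B|)_j$ to $H$, where
$\Lambda$ is the light shift. This term commutes with $H$, and so does the
initial Gibbs state of $H_h$. The light term leaves $A$ unchanged for
$|e\ra=|B\ra$, and multiplies it by a phase rotating at the frequency
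$\Lambda$ for $|e\ra\perp|B\ra$. The spectra in these two channels are
therefore stationary for any $\Lambda$. The first is independent of $\Lambda$,
and the second is rigidly shifted by $\Lambda$. Evolving with $H$ instead of
$H_h$ only displaces the lines in Eq.~(\ref{eq:S}) by at most $2h$.

Returning to unequal potentials, we can also treat a gas with $h=0$ and with
exactly fixed numbers of $b$ and $c$ atoms. Here we assume condensation of the
usual kind: $\liminf_L\la N_{0b}N_{0c}\ra/N^2>0$ for the zero momentum mode,
and $\limsup_L\eta_L(R)\to0$ as $R\to\infty$, where $\eta_L$ is defined like
$\eta$ with $\nu_L$ in place of $\nu$. The second condition says that the
small nonzero momenta do not hold a finite fraction of the atoms. Let $M^{(0)}$
be the zero momentum part of $M$. As in the first step,
\begin{equation}
\la(M^{(0)})^2\ra\ge2\la N_{0b}N_{0c}\ra,\qquad
\la(M_R-M^{(0)})^2\ra\le N^2\eta_L(R)^2 .
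\end{equation}
Hence $\liminf_L\la M_R^2\ra/N^2>0$ for some finite $R$.

Define $\Gamma(\av_1,\av_2)$ as in Eq.~(\ref{eq:Gamma}), with two atoms
displaced and their internal states changed. Up to terms of order $1/N$,
$\la M_R^2\ra/N^2$ is an average of this function over $|\av_i|\le2R$, and
$\la M^2\ra/N^2$ equals $\Gamma(0,0)$. The derivation of Eq.~(\ref{eq:pairs})
holds at fixed populations. Deforming two paths gives Eq.~(\ref{eq:entropy})
with $D$ replaced by $2D+\beta\max\bar v$, where the last term accounts for
the interaction of the two atoms with each other. Equation (\ref{eq:harnack})
then shows that
\begin{equation}
\la M\ra=0,\qquad\liminf_{L\to\infty}\la M^2\ra/N^2>0 .
\end{equation}
At fixed populations, the number of atoms in the optically active state
$|B\ra$ is a constant plus $z_BM$. It therefore fluctuates from one
experiment to the next by a finite fraction of $N$, without any symmetry
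breaking field.

Several limitations should be noted. As in Ref.~\cite{RUO97}, the gas is
homogeneous and the existence of the condensates is a hypothesis. The
potentials may be arbitrarily high, but hard cores are not covered. We have
determined two moments of the interference signal, not its line shape. The
constant $m_0$ establishes that the signal is macroscopic and is not a
realistic estimate of its size. Finally, we do not claim the converse. The sum
rules (\ref{eq:sum}) detect the breaking of the relative gauge symmetry, which
can occur without atomic condensates, as in the counterflow superfluids
predicted in optical lattices \cite{KUK03}.

In conclusion, two overlapping condensates make the spectrum of the scattered
light depend on their phase difference, whatever the strength of the
interactions and however small the condensate fraction. The interference terms
of the ideal gas survive as exact sum rules, with $2\sqrt{N_{0b}N_{0c}}$
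replaced by the local coherence $\la M\ra$. These sum rules also offer a way
to measure that coherence in a strongly interacting mixture without a theory
of its excitations.

\begin{thebibliography}{99}
\bibitem{MYA97} C. J. Myatt {\it et al.}, Phys. Rev. Lett. {\bf 78}, 586
(1997).
\bibitem{HAL98} D. S. Hall, M. R. Matthews, C. E. Wieman, and E. A. Cornell,
Phys. Rev. Lett. {\bf 81}, 1543 (1998).
\bibitem{SAB05} M. Saba {\it et al.}, Science {\bf 307}, 1945 (2005).
\bibitem{LU23} Y.-K. Lu, Y. Margalit, and W. Ketterle, Nat. Phys. {\bf 19},
210 (2023).
\bibitem{WAN26} Y. Wang, Y. Fan, and B. Song, arXiv:2611.37833.
\bibitem{LSY05} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett.
{\bf 94}, 080401 (2005); A. S\"ut\H{o}, {\it ibid.} {\bf 94}, 080402 (2005).
\bibitem{SUT93} A. S\"ut\H{o}, J. Phys. A {\bf 26}, 4689 (1993).
\bibitem{EIS02} E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. {\bf 89},
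220403 (2002).
\bibitem{YAN03} K. Yang and Y.-Q. Li, arXiv:cond-mat/0209529.
\bibitem{GU03} Q. Gu and R. A. Klemm, Phys. Rev. A {\bf 68}, 031604(R) (2003).
\bibitem{ASH05} S. Ashhab, arXiv:cond-mat/0403720.
\bibitem{RAD14} J. Radi\'c, S. S. Natu, and V. Galitski, Phys. Rev. Lett.
{\bf 113}, 185302 (2014).
\bibitem{SUT21} A. S\"ut\H{o}, arXiv:2108.02659.
\bibitem{JAV96} J. Javanainen, Phys. Rev. A {\bf 54}, R4629 (1996).
\bibitem{IMA97} A. Imamo\u{g}lu and T. A. B. Kennedy, Phys. Rev. A {\bf 55},
R849 (1997).
\bibitem{RUO97} J. Ruostekoski and D. F. Walls, Phys. Rev. A {\bf 55}, 3625
(1997); arXiv:cond-mat/9611074.
\bibitem{RUO97b} J. Ruostekoski and D. F. Walls, Phys. Rev. A {\bf 56}, 2996
(1997).
\bibitem{CAR06} I. Carusotto, J. Phys. B {\bf 39}, S211 (2006).
\bibitem{GRA96} R. Graham and D. Walls, Phys. Rev. Lett. {\bf 76}, 1774
(1996); A. Csord\'as, R. Graham, and P. Sz\'epfalusy, Phys. Rev. A {\bf 54},
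R2543 (1996).
\bibitem{ABA13} M. Abad and A. Recati, Eur. Phys. J. D {\bf 67}, 148 (2013).
\bibitem{PUF65} R. D. Puff, Phys. Rev. {\bf 137}, A406 (1965).
\bibitem{GRI66} R. B. Griffiths, Phys. Rev. {\bf 152}, 240 (1966); T. Koma and
H. Tasaki, Commun. Math. Phys. {\bf 158}, 191 (1993).
\bibitem{ATW06} M. Arnaudon, A. Thalmaier, and F.-Y. Wang, Bull. Sci. Math.
{\bf 130}, 223 (2006).
\bibitem{GIN71} J. Ginibre, in {\it Statistical Mechanics and Quantum Field
Theory}, edited by C. DeWitt and R. Stora (Gordon and Breach, New York, 1971).
\bibitem{KUK03} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. {\bf 90},
100401 (2003).
\end{thebibliography}
\end{document}
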